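# Supersymmetric horizons with non-spin interiors and the third law in five dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the third law for supersymmetric black holes, proved in four dimensions by Reall and by McSharry and Reall, is false in five-dimensional minimal supergravity. We construct initial data in which a section of the extremal Reissner–Nordström horizon bounds a compact region, with or without an outer trapped inner boundary. We also show that every BMPV black hole of sufficiently large spin forms in finite time from smooth, complete, one-ended data lying entirely outside the black hole. No matter is added to the theory. The charge comes from the Chern–Simons term, and the initial hypersurfaces carry no spin structure.

## 1. Introduction

### 1.1. Overview

This paper concerns the formation of supersymmetric black holes in finite time. In four dimensions this is impossible if the matter obeys the energy condition associated with supersymmetry [Re, MR]. Reall [Re, §4] raised the problem of extending that result to higher dimensions. We prove that the direct extension fails already for pure minimal supergravity in five dimensions. Our examples have three features.

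- *There is no additional matter.* The only fields are the metric and the Maxwell field.
- *The final state is exact.* After a finite advanced time, the exterior and the event horizon are those of a supersymmetric solution.
- *Both forms of the law fail.* A supersymmetric horizon can have a compact interior, and it can enclose a non-extremal black hole.

### 1.2. The third law and supersymmetry

*Violations.* The third law [BCH, Is] states that a black hole cannot become extremal in finite time. Kehle and Unger disproved it for charged scalar fields [KU1] and for charged Vlasov matter [KU2]. In vacuum it was violated numerically in five dimensions by Crump, Gadioux, Reall and Santos [CGRS], and rigorously in four by Czimek [Cz]. None of these processes takes place in a theory for which the final black hole is supersymmetric.

*The supersymmetric third law.* Consider four-dimensional Einstein–Maxwell theory with matter obeying the local mass–charge inequality. Reall [Re] proved that a section $S$ of the extremal Reissner–Nordström horizon cannot bound a compact spacelike hypersurface. McSharry and Reall [MR] also excluded compact spacelike hypersurfaces with boundary $S\cup T$, where $T$ is outer trapped. The second statement is their formulation of the third law, with $T$ representing the initial non-extremal black hole.

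*Spin structures.* Both proofs extend a spinor from $S$ to the interior. This meets no topological obstruction, because orientable three-manifolds are spin. In $2+1$ dimensions, McSharry, Reall and Santos [MRS] found that extremal BTZ can form in scalar field collapse, since the relevant spin structure does not extend over a disc. They also proved that the third law with an inner trapped surface still holds there.

In five dimensions, the mass–charge inequality of [GKLTT] is violated by solitons of Compère, Copsey, de Buyl and Mann [CCBM]. Gibbons and Warner [GW] traced this to the absence of a spin structure. Those solitons are stationary and have no horizon.

### 1.3. Main results

The bosonic equations of minimal supergravity are

$$
\mathrm{Ric}_{ab}=2F_{ac}F_b{}^c-\tfrac13F_{cd}F^{cd}\,\mathbf g_{ab},\qquad dF=0,\qquad d{*F}+\tfrac2{\sqrt3}F\wedge F=0. \tag{1.1}
$$

Let $\sigma_i$ be left-invariant forms on $S^3=SU(2)$, with $d\sigma_1=\sigma_2\wedge\sigma_3$ and cyclically. The supersymmetric BMPV black hole [BMPV] of unit charge and spin $j\in[0,1)$ is

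$$
\mathbf g=-\Big(f\,dt+\frac{j\sigma_3}{2R^2}\Big)^2+\frac{dR^2}{f^2}+\frac{R^2}4\sum_i\sigma_i^2,\qquad F=\frac{\sqrt3}2\,d\Big(f\,dt+\frac{j\sigma_3}{2R^2}\Big), \tag{1.2}
$$

where $f=1-R^{-2}$. It extends analytically across the future horizon $R=1$ [GMT]. The case $j=0$ is extremal Reissner–Nordström, and other charges are obtained by scaling.

With $v$ the advanced time of §2.3, put $\mathcal D_j(v_0)=\{R\ge1,\ v\ge v_0\}$. A spacetime *becomes BMPV$_j$ in finite time* if it contains a copy of some $\mathcal D_j(v_0)$ in which $\{R=1\}$ lies on the event horizon of the corresponding end.

**Theorem A (The supersymmetric third law fails).** *For every integer $\ell\ge5$ there are complete asymptotically flat $C^\ell$ initial data for (1.1), on a manifold $\Sigma$ with two ends, with the following properties.*

1. *There is a compact connected $\Sigma'\subset\Sigma$ with $\partial\Sigma'=S\cup T$. The future null normal of $T$ that points into $\Sigma'$ has strictly negative expansion.*
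2. *Near $S$ and outside it, the data are induced by the extremal Reissner–Nordström solution. The surface $S$ is a section of its future horizon, with strictly converging ingoing null normals.*
3. *The maximal development becomes extremal Reissner–Nordström in finite time.*

*There are also one-ended data satisfying 2 and 3 for which $S$ is the whole boundary of a compact $\Sigma'$.*

**Theorem B (Collapse to BMPV).** *There is $j_0<1$ such that, for every $j\in(j_0,1)$, there are smooth complete asymptotically flat initial data for (1.1) on $\Sigma_0\cong\mathbb{CP}^2\setminus\{\mathrm{pt}\}$ with the following properties.*

1. *The maximal development becomes BMPV$_j$ in finite time.*
2. *$\Sigma_0\subset J^-(\mathcal I^+)$, and no compact domain in $\Sigma_0$ has a weakly outer trapped boundary.*

Theorem A contradicts the five-dimensional analogues of both [Re] and [MR], in the formulation used there. As in those papers, its hypersurface crosses the final horizon. Theorem B gives collapse from data disjoint from the black hole, but only for large spin. Intermediate spins are not treated.

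Our manifolds are not spin, so they support no gravitino. The theorems concern the classical equations (1.1), and say nothing about interiors over which the spinor bundle extends.

### 1.4. The difficulties

*The angular momentum is critical.* The simplest non-spin interior is a two-sphere, the *bolt*, on which the Hopf fibre of $S^3$ collapses. With $U(2)$ symmetry, a bolt of unit charge has $j=1$, where the BMPV horizon has zero area. Some angular momentum must be removed by waves that break the $U(1)$ symmetry.

*The exterior must be exact.* A violation of the mass–charge inequality at infinity is not enough. The charge has to fit inside the horizon, and all multipoles have to be removed.

### 1.5. Strategy of the proof

**Step 1. Invariant data** (§2). We prescribe the shape of the $SU(2)$ orbits as a function of their area and solve one ordinary differential equation for the radial metric. An off-diagonal component of the second fundamental form transfers angular momentum. This is a spacelike version of the rotating shear used in [CGRS, Cz], and of prescribing the area and solving for the lapse as in [Cz].

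**Step 2. An overcharged block** (§3). We remove the angular momentum from a soliton of [CCBM]. The result is exactly Reissner–Nordström outside a compact set, with mass smaller than its charge.

**Step 3. A cluster** (§4). Many small blocks act like dust whose charge exceeds its mass. We place them inside the extremal radius by the Brill–Lindquist ansatz [BL], and correct the errors by Corvino's method [Co]. A gravitational wave then raises the mass to the extremal value. This proves Theorem A.

**Step 4. Collapse** (§5). For $j$ near $1$ a single bolt suffices. After rescaling, the data converge to those of an Einstein–Rosen wave [ER], whose past is regular. Cauchy stability gives Theorem B.

## 2. Invariant initial data

In this section we reduce the constraints to one ordinary differential equation and describe the BMPV solution in the same variables.

### 2.1. The constraint equations

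Let $n$ be the future unit normal of a spacelike hypersurface with metric $g$. Put $K(X,Y)=\mathbf g(\nabla_Xn,Y)$ and $E=F(\cdot,n)$, and let $B$ be the pullback of $F$. With a suitable orientation convention, the constraints are

$$
\begin{gathered}
R_g-|K|^2+(\operatorname{tr}K)^2=2|E|^2+2|B|^2,\qquad \operatorname{div}K-d\operatorname{tr}K=2B(E,\cdot),\\
dB=0,\qquad \operatorname{div}E=-\tfrac2{\sqrt3}*(B\wedge B).
\end{gathered}\tag{2.1}
$$

Here $|B|^2=\frac12B_{ij}B^{ij}$. The Chern–Simons term is of lower order, so the usual Cauchy theory of the Einstein–Maxwell equations applies. The equations are invariant under $(\mathbf g,F)\mapsto(\lambda^2\mathbf g,\lambda F)$.

### 2.2. Reduction to one equation

Let $r>0$, $b$, $c$, $J$, $k$, $a_->0$ and $a_+$ be smooth functions of a variable $A>0$. Assume that $J$ is locally constant near the zero set of $b$, and that $a:=\frac12(a_++a_-)>0$. Put $h=A/r^2$, $ds=dA/a$ and

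$$
g=ds^2+\tfrac14\big(r^2e^{2b}\sigma_1^2+r^2e^{-2b}\sigma_2^2+h^2\sigma_3^2\big).
$$

The orbits have volume $2\pi^2A$. Let $(\nu=\partial_s,e_1,e_2,e_3)$ be the corresponding positively oriented orthonormal frame. Primes denote $\partial_s$, and a subscript $A$ denotes $d/dA$. Define

$$
p_\pm=a_\pm(\log r)_A\pm k,\qquad \Theta=3c-c^3-2J,\qquad y=\frac{aJ_A}{2A\sinh2b},
$$

with $y=0$ where $J_A=0$. The Maxwell data are

$$
B=\tfrac{\sqrt3}4\,d(c\,\sigma_3),\qquad E=\frac{\sqrt3(1-c^2)}A\,\nu-\frac{\sqrt3\,(a_+-a_-)c_A}{4h}\,e_3 .
$$

The non-zero components of $K$ are a function $K_{\nu\nu}=\kappa$ and

$$
K_{\nu3}=\frac\Theta{Ah},\quad K_{12}=y,\quad K_{11}=K_{22}=\frac{p_+-p_-}2,\quad K_{33}=\frac{a_+-a_-}{2A}-(p_+-p_-).
$$

The orbits then have outgoing expansion $a_+/A$ and ingoing expansion $-a_-/A$. Finally put

$$
V=\frac{4\cosh2b}{r^2}-\frac{h^2}{r^4}-\frac{4\sinh^22b}{h^2}-\frac{3(1-c^2)^2}{A^2}-\frac{3c^2}{r^4}-\frac{\Theta^2}{A^2h^2},
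$$

$$
U_\pm=3p_\pm^2+a^2b_A^2+y^2+\frac{3a_\pm^2c_A^2}{4h^2}.
$$

**Proposition 2.1.** *These data satisfy (2.1) if and only if*

$$
a_\pm'=(2p_\pm\pm\kappa)\,a_\pm+A(V-U_\pm). \tag{2.2}
$$

*Proof.* We have $B_{\nu3}=\sqrt3c'/(2h)$ and $B_{12}=\sqrt3c/r^2$. Hence $*(B\wedge B)=3cc'/A$, while $\operatorname{div}E=-2\sqrt3cc'/A$. So the Maxwell constraints hold.

The data are invariant under $(\sigma_1,\sigma_2)\mapsto(-\sigma_1,-\sigma_2)$. Therefore the $e_1$ and $e_2$ components of the momentum constraint hold.

The field $Z=he_3$ satisfies $\mathcal L_Z\sigma_1=-2\sigma_2$ and $\mathcal L_Z\sigma_2=2\sigma_1$. Thus $(\mathcal L_Zg)_{12}=-4\sinh2b$, and

$$
(\operatorname{div}K)(Z)=\operatorname{div}(K(Z,\cdot))-\tfrac12\langle K,\mathcal L_Zg\rangle=\Theta'/A+4y\sinh2b=3(1-c^2)c'/A.
$$

This equals $2B(E,Z)$, so the $e_3$ component holds too.

Let $\chi$ be the second fundamental form of an orbit, $H=\operatorname{tr}\chi=A'/A$, let $K^\top$ be the tangential part of $K$, and put $P=\operatorname{tr}K^\top$ and $\dot c=\frac12(a_+-a_-)c_A$. The first three terms of $V$ are half the scalar curvature of the orbit. The last three are $-E_\nu^2-B_{12}^2-K_{\nu3}^2$. The two remaining constraints are therefore

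$$
V-H'-\tfrac12\big(H^2-P^2+|\chi|^2+|K^\top|^2\big)+\kappa P-\frac{3(c'^2+\dot c^2)}{4h^2}=0,
$$

$$
\kappa H-P'-\langle\chi,K^\top\rangle-\frac{3c'\dot c}{2h^2}=0.
$$

Add and subtract them. Then use $H\pm P=a_\pm/A$, $c'\pm\dot c=a_\pm c_A$ and

$$
|\chi\pm K^\top|^2=(a_\pm/A-2p_\pm)^2+2p_\pm^2+2b'^2+2y^2.
$$

The result is (2.2). ∎

Since $a_->0$, the lower sign in (2.2) defines $\kappa$. The upper sign is then equivalent to one equation for $N:=a_+a_-$:

$$
N_A=4(\log r)_AN+2AV-\frac Aa\,(a_-U_++a_+U_-). \tag{2.3}
$$

Suppose that $k=0$, and that either $a_+=a_-$ or $b=J_A=0$. Then (2.3) is linear:

$$
N_A=4(\log r)_AN+2AV-2A\Big(3(\log r)_A^2+b_A^2+\frac{3c_A^2}{4h^2}+\frac{J_A^2}{4A^2\sinh^22b}\Big)N. \tag{2.4}
$$

If $k=0$ and $a_+=a_-$, then $\kappa=0$, and every positive solution of (2.4) gives initial data with $a_\pm=\sqrt N$.

**Lemma 2.2 (The bolt).** *Suppose that near $s=0$ we have $b=k=0$, $J=1$ and $a_+=a_-$. Suppose also that $r$ and $c$ are smooth and even in $s$, with $r(0)>0$ and $c(0)=1$, and that $h$ is smooth and odd, with $h'(0)=1$. Then the data extend smoothly over the zero section of the Hopf line bundle, whose total space is $\mathbb{CP}^2\setminus\{\mathrm{pt}\}$.*

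*Proof.* The form $\sigma_3/2$ is a connection form with period $2\pi$ on the fibres. So $g$ is smooth, as are $s\,ds$, $s^2\sigma_3$ and $\sigma_1\wedge\sigma_2$. The functions $c-1$, $E_\nu/s$ and $hK_{\nu3}/s^3$ are smooth and even, because $\Theta=-(1-c)^2(2+c)=O(s^4)$. Since also $c-1=O(s^2)$, the tensors $B$, $E$ and $K$ are smooth. ∎

### 2.3. Slices of the BMPV solution

Completing the square in (1.2) gives

$$
\mathbf g=-\frac{f^2R^6}{A^2}dt^2+\frac{dR^2}{f^2}+\frac{R^2}4(\sigma_1^2+\sigma_2^2)+\frac{h^2}4(\sigma_3-\omega\,dt)^2,
$$

where $A=R^2h=\sqrt{R^6-j^2}$ and $\omega=2j(R^2-1)/A^2$. Put

$$
r=R,\quad c=j/R^2,\quad J=j,\quad b=k=0,\quad N_j=|\nabla A|^2=9R^6(R^2-1)^2/A^2. \tag{2.5}
$$

On a slice $t=\mathrm{const}$ in $R>1$ one finds

$$
AhK_{\nu3}=\frac{A^4\omega_R}{4R^7}=3c-c^3-2j,\qquad AE_\nu=\sqrt3(1-c^2).
$$

Both quantities are unchanged by invariant boosts of the normal frame of an orbit, and both are analytic in $R$. So the formulas hold on every invariant slice, also inside the horizon $A=A_H:=\sqrt{1-j^2}$.

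With $dv=dt+3R^2dA/N_j$, the metric on the space of orbits is

$$
-\frac{N_j}{9R^4}\,dv^2+\frac2{3R^2}\,dv\,dA. \tag{2.6}
$$

**Lemma 2.3.** *Let $0<A_1<A_H$. Let $a_->0$ be smooth on $[A_1,\infty)$ and equal to $\sqrt{N_j}$ for large $A$. Then (2.5), with $a_+=N_j/a_-$, gives the data of an asymptotically flat slice of BMPV$_j$ that crosses the future horizon. If an initial data set has this slice as an end, its maximal development becomes BMPV$_j$ in finite time.*

*Proof.* Take the curve $v=v(A)$ with $v_A=6R^2/(a_-^2+N_j)$. By (2.6) it is spacelike, with $dA/ds=\frac12(a_-+N_j/a_-)$, and its null expansions are the stated ones. For large $A$ it lies in a level set of $t$. The functions $r$ and $c$ depend on $A$ alone, so the induced data have the form of §2.2. The component $\kappa$ is fixed by (2.2).

Causal curves project to causal curves of (2.6). Along them $v$ is non-decreasing to the future, and $A=A_H$ can be crossed only inwards. Hence the domain of dependence of the part $A\ge A_H$ of the slice contains $\mathcal D_j(v(A_H))$. Points of this region with $R>1$ can reach its complete future null infinity. No causal curve from the rest of the initial hypersurface can enter the part $R>1$. So $\{R=1\}$ lies on the event horizon. ∎

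## 3. An overcharged building block

In this section $k=0$ and $a_+=a_-$. We construct a complete interior for a Reissner–Nordström exterior whose mass is less than its charge.

### 3.1. The mass function

Put $\rho=A^{1/3}$, $\tau=\log A$ and $\eta=\log(r/\rho)$, and let dots now denote $d/d\tau$. Define $\mu$ by

$$
N=9(\rho^4-2\mu\rho^2+1).
$$

Equation (2.4) becomes

$$
9\rho^2\dot\mu=\Big(3\dot\eta^2+\dot b^2+\frac{3\dot c^2}{4h^2}+\frac{\dot J^2}{4A^2\sinh^22b}\Big)N-\big(A^2V-3\rho^4+3\big). \tag{3.1}
$$

Where $\eta=b=c=J=0$, the function $\mu$ is a constant $m$. The data are then the Reissner–Nordström data of unit charge,

$$
\mathrm{RN}(m):\qquad g_m=\frac{d\rho^2}{D}+\rho^2g_{S^3},\quad D=1-\frac{2m}{\rho^2}+\frac1{\rho^4},\quad E=\frac{\sqrt3}{\rho^3}\,\nu,\quad K=B=0.
$$

The extremal value is $m=1$. For $m<1$ we have $D>0$ for all $\rho>0$.

**Lemma 3.1 (Raising the mass).** *Let $m<m'\le1$, and let $[\rho_1,\rho_2]\subset(0,\infty)$ not contain $1$. There is a smooth solution of (2.1) on $[\rho_1,\rho_2]\times S^3$ that equals $\mathrm{RN}(m)$ near $\rho_1$ and $\mathrm{RN}(m')$ near $\rho_2$.*

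*Proof.* Take $b=c=J=0$ and $\eta=\lambda\varpi^{-1}w(\tau)\sin\varpi\tau$, where $w\ne0$ is a bump function supported inside the interval. Solve (3.1) with initial value $m$.

The equation is linear in $\mu$. As $\varpi\to\infty$ its coefficients stay bounded and their primitives converge uniformly. So the solutions converge, uniformly for bounded $\lambda$, to those of

$$
\dot\mu=3\lambda^2w^2(\mu_*-\mu),\qquad \mu_*=\tfrac12(\rho^2+\rho^{-2})>1.
$$

Choose $m''$ with $m'<m''<\min\mu_*$. A solution of the limiting equation that reaches $m''$ never returns below it. Its final value is $m$ for $\lambda=0$ and exceeds $m''$ for large $\lambda$. Let $\lambda_1$ be the first parameter at which the final value equals $m''$.

For $\lambda\in[0,\lambda_1]$ the limiting solutions satisfy $\mu\le m''$, so $N=18\rho^2(\mu_*-\mu)$ has a positive lower bound. For large $\varpi$ the true solutions therefore have $N>0$. By the intermediate value theorem, one of them ends at $m'$. ∎

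### 3.2. The block

**Proposition 3.2.** *There are $m_0<1$, $\rho_0>1$ and a smooth solution of (2.1) on $\mathbb{CP}^2\setminus\{\mathrm{pt}\}$ that equals $\mathrm{RN}(m_0)$ for $\rho\ge\rho_0$.*

*Proof.* *The soliton.* Let $z_0>1$ solve $3z_0^3-3z_0-1=0$, and put $z_1=1-z_0+1/z_0<z_0$. For $z>z_0$ set

$$
\begin{gathered}
r^2=z,\qquad c=z_0/z,\qquad J=1,\qquad b=0,\\
A^2=\Pi(z):=(z-z_0)(z^2+z_0z+z_0),\qquad N=\frac{W\,\Pi_z^2}{z\,\Pi},\qquad W:=(z-z_0)(z-z_1).
\end{gathered}
$$

This is a slice of an equal-spin soliton from the family of [CCBM]. Equation (2.4) for these functions is the rational identity

$$
\begin{aligned}
&\frac1z\Big(W_z\Pi_z+2W\Pi_{zz}-\frac{3W\Pi_z}z-\frac{W\Pi_z^2}\Pi\Big)+\frac{3W(z^2+z_0-z_0^2)}{z^2}\\
&\qquad=\frac{4\Pi}z-\frac{\Pi^2+3(z^2-z_0^2)^2+3z_0^2\Pi}{z^4}-\frac{(z-z_0)^4(2z+z_0)^2}{z^4\Pi}.
\end{aligned}
$$

Its right side is $A^2V$, and it is verified by substitution.

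Since $ds=\frac12\sqrt{z/W}\,dz$, the function $z$ is smooth and even in the distance $s$ from $z=z_0$. The function $h=\sqrt\Pi/z$ is smooth and odd, and

$$
h'(0)^2=(2z_0+1)^2(z_0-1)/z_0^3=1
$$

by the choice of $z_0$. So Lemma 2.2 applies.

At infinity, $\rho^2=z+O(z^{-1})$ and $N=9z^2-9(z_0+z_1)z+O(1)$. Hence

$$
\mu\longrightarrow\frac{z_0+z_1}2=\frac{1+z_0}{2z_0}<1 .
$$

Moreover $\eta=O(\rho^{-4})$ and $c=O(\rho^{-2})$, together with their $\tau$-derivatives.

*Removing the angular momentum.* Choose $w\in C_c^\infty((1,2))$. Choose a cutoff $\zeta$ that passes from $1$ to $0$ inside an open interval on which $w=1$. Evaluate both at $\rho/L$. Replace $(\eta,c,J,b)$ by

$$
(\zeta\eta,\ \zeta c,\ \zeta,\ L^{-3/2}w),
$$

and solve (3.1) outwards from $\rho=L$.

On $[L,2L]$ the first bracket in (3.1) is $O(L^{-3})$ and the second is $O(L)$. Thus $\dot\mu=O(L^{-1})(1+L^{-2}|\mu|)$ on a $\tau$-interval of fixed length. So $\mu$ changes by $O(L^{-1})$. For large $L$ it stays below $1$, and $N>0$. Beyond $\rho_0=2L$ the data are $\mathrm{RN}(m_0)$ with $m_0<1$. ∎

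## 4. A cluster inside the extremal radius

In this section we prove Theorem A. Outside the blocks and the final BMPV slice we take $K=B=0$. In terms of the three-form $\mathfrak e=*E$, the constraints are then

$$
d\mathfrak e=0,\qquad \mathcal H(g,\mathfrak e):=R_g-2|\mathfrak e|_g^2=0. \tag{4.1}
$$

The charge of a sphere is $(2\sqrt3\pi^2)^{-1}\int\mathfrak e$. All the data $\mathrm{RN}(m)$ have the same form $\mathfrak e_0$, of charge $1$.

### 4.1. Localised gluing

The next lemma is a charged version of Corvino's gluing [Co]. A general theory of the linear step is given in [IMOT].

We use Nečas' inequality [Ne, AG]: on a bounded Lipschitz domain, for every integer $l$ and every $f\in H^{l}$,

$$
\|f\|_{H^l}\le C\big(\|\nabla f\|_{H^{l-1}}+\|f\|_{H^{l-1}}\big). \tag{4.2}
$$

**Lemma 4.1.** *Fix $\ell\ge5$, $\delta>0$, a compact set $I\subset(-\infty,1)$, an annulus $\Omega=[\rho_1,\rho_2]\times S^3$, and one of its boundary components. Let $(g,\mathfrak e)$ be a smooth solution of (4.1) on $\Omega$, of charge $1$, that is sufficiently $C^\infty$-close to $\mathrm{RN}(m)$ for some $m\in I$.*

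*Then there are $\tilde m$ with $|\tilde m-m|<\delta$ and a $C^\ell$ solution of (4.1) on $\Omega$ that equals $(g,\mathfrak e)$ near the chosen component and $\mathrm{RN}(\tilde m)$ near the other.*

*Proof.* By compactness it suffices to treat one $m$.

*Set-up.* Since the charges agree, $\mathfrak e-\mathfrak e_0=d\alpha$ with $\alpha$ small. Let $\zeta(\rho)$ be $1$ near the chosen component and $0$ near the other, with $d\zeta$ supported in a smaller open annulus $\Omega'\Subset\operatorname{int}\Omega$. Put $l=\ell+1$ and consider

$$
(\gamma,\tilde m)\longmapsto\mathcal H\big(\zeta g+(1-\zeta)g_{\tilde m}+\gamma,\ \mathfrak e_0+d(\zeta\alpha)\big).
$$

This is a smooth map from a neighbourhood of $(0,m)$ in $H_0^{l+2}(\Omega')\times\mathbb R$ to $H_0^l(\Omega')$. It depends smoothly on $(g,\alpha)$. It vanishes at $(0,m)$ when $(g,\alpha)=(g_m,0)$.

By the implicit function theorem and the embedding $H^{l+2}\subset C^\ell$, it suffices to show that its derivative there is onto.

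*Closed range.* The derivative $L$ in $\gamma$ has adjoint $L^*:H^{-l}(\Omega')\to H^{-l-2}(\Omega')$ given by

$$
L^*f=\nabla^2f-(\Delta f)g_m-f\big(\mathrm{Ric}+2E\otimes E-2|E|^2g_m\big).
$$

Taking the trace shows that $L^*f$ and $f$ determine $\nabla^2f$ algebraically. Two applications of (4.2) give

$$
\|f\|_{H^{-l}}\le C\big(\|L^*f\|_{H^{-l-2}}+\|f\|_{H^{-l-1}}\big).
$$

By Rellich's theorem $L^*$ has closed range. Hence the range of $L$ is the annihilator of $\ker L^*$.

*The cokernel.* An element $f$ of $\ker L^*$ is smooth, by ellipticity of the trace equation. It satisfies

$$
\nabla^2f=f\big(\mathrm{Ric}+2E\otimes E-\tfrac23|E|^2g_m\big)=f\big(S_1\,ds^2+S_2\,\rho^2g_{S^3}\big),
$$

where

$$
S_1=-\frac{6m}{\rho^4}+\frac{10}{\rho^6},\qquad S_2=\frac{2m}{\rho^4}-\frac2{\rho^6}=\frac{\rho''}\rho .
$$

The mixed components give $f=\rho Y+f_0(s)$, with $Y$ a function on $S^3$. The radial component gives

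$$
(S_2-S_1)\rho\,Y+f_0''-S_1f_0=0.
$$

Since $S_2\not\equiv S_1$, the function $Y$ is constant. The tangential components now give $\rho'f'=\rho''f$. So $\ker L^*$ is contained in the span of $\rho'=\sqrt D$. This function does lie in the kernel, because $S_1=\frac12D_{\rho\rho}$.

*The mass parameter.* If $m$ is replaced by a function $\mu(\rho)$ in $g_m$, then $\mathcal H=6\rho^{-3}\mu_\rho$. So the derivative of our map in $\tilde m$ is $-6\rho^{-3}\zeta_\rho$. Its integral against $\sqrt D$ is $\pm12\pi^2\ne0$. The full derivative is therefore onto. ∎

### 4.2. Brill–Lindquist data

For positive harmonic functions $\psi_\pm$ on a domain in $(\mathbb R^4,\delta)$, put

$$
g=\psi_+\psi_-\,\delta,\qquad \mathfrak e=\tfrac{\sqrt3}2*_\delta(\psi_+d\psi_--\psi_-d\psi_+). \tag{4.3}
$$

Then $d\mathfrak e=0$. Both $R_g$ and $2|\mathfrak e|^2_g$ equal $\frac32(\psi_+\psi_-)^{-1}|\nabla\log(\psi_+/\psi_-)|_\delta^2$. So (4.1) holds.

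Suppose that $\psi_\pm=\alpha_\pm+\beta_\pm|x|^{-2}$ with $\alpha_\pm>0$. The charge is

$$
q=\beta_+\alpha_--\beta_-\alpha_+.
$$

If $q>0$, then $(g/q,\mathfrak e/q)$ is $\mathrm{RN}(m)$ in isotropic coordinates, with

$$
m=(\beta_+\alpha_-+\beta_-\alpha_+)/q. \tag{4.4}
$$

The formula for $q$ also gives the exact charge around a pole of general harmonic functions, with $\alpha_\pm$ the values of their regular parts at the pole. It holds at infinity as well, with $\alpha_\pm$ and $\beta_\pm$ the leading asymptotic coefficients.

### 4.3. Proof of Theorem A

*Step 1: the cluster.* For small $d>0$ let $\Lambda=d\,\mathbb Z^4\cap\{|x|\le1\}$, so that $|\Lambda|\asymp d^{-4}$. Put

$$
\Phi(x)=\frac1{|\Lambda|}\sum_{x_i\in\Lambda}\frac1{|x-x_i|^2},\qquad \psi_+=\frac\vartheta{100}+\Phi,\qquad \psi_-=1-\vartheta\,\Phi .
$$

The constant $\vartheta\in(0,1)$ will be fixed before $d$.

Let $\Phi_i$ be $\Phi$ with its $i$-th term omitted. It is harmonic on $B(x_i,d/2)$. There it satisfies

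$$
\Phi_i\le Cd^2\sum_{\substack{\mathbf n\in\mathbb Z^4\\0<|\mathbf n|\le2/d}}|\mathbf n|^{-2}\le C_0,
$$

with $C_0$ independent of $d$. Also $\varphi_i:=\Phi_i(x_i)\ge\frac15$ for small $d$.

*Step 2: the geometry near each pole.* Freeze $\Phi_i$ at the value $\varphi_i$. By (4.4) the resulting data have charge $q_i=(1+\vartheta^2/100)/|\Lambda|$. After rescaling to unit charge they are $\mathrm{RN}(m_i)$, where

$$
\frac{1-m_i}{1+m_i}=\frac{\vartheta\,(\vartheta/100+\varphi_i)}{1-\vartheta\varphi_i}.
$$

Fix $\vartheta$ so small that $\vartheta C_0<\frac12$ and all $m_i$ lie in a compact set $I\subset(m_0,1)$ independent of $d$.

The annulus $\rho_0+1\le\rho\le\rho_0+2$ in $\mathrm{RN}(m_i)$ corresponds to $|x-x_i|\asymp d^2$. The derivatives of $\Phi_i$ of order $l$ are $O(d^{-l})$ there. Hence, after rescaling, the true data (4.3) on this annulus differ from $\mathrm{RN}(m_i)$ by $O(d)$ in every $C^l$ norm, uniformly in $i$. Their charge is exactly $1$.

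Remove the balls enclosed by these annuli. The function $\psi_-$ is positive on the boundary spheres and tends to $1$ at infinity. So it is positive on the remaining domain, and (4.3) is a solution there.

*Step 3: inserting the blocks.* For small $d$, Lemma 4.1 modifies the data on each annulus, leaving them unchanged near its outer boundary. Near the inner boundary they become $\mathrm{RN}(\tilde m_i)$, with $\tilde m_i\in(m_0,1)$.

Lemma 3.1, on $[\rho_0,\rho_0+1]$, joins $\mathrm{RN}(m_0)$ to $\mathrm{RN}(\tilde m_i)$. We fill in $\rho\le\rho_0$ with the block of Proposition 3.2. All blocks are given the orientation of $\mathbb R^4$.

*Step 4: the outer region.* As $d\to0$, the function $\Phi$ converges smoothly on $2\le|x|\le3$ to the potential of the uniform probability measure on the unit ball. That potential is $|x|^{-2}$. The total charge is exactly $q=1+\vartheta^2/100$.

After rescaling by $q$, the limiting data are $\mathrm{RN}(m_\infty)$ with

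$$
m_\infty=\frac{1-\vartheta^2/100}{1+\vartheta^2/100}<1.
$$

Their area radius increases with $|x|$, and on this annulus

$$
\rho^2=\frac1q\Big(1+\frac{\vartheta|x|^2}{100}\Big)\Big(1-\frac\vartheta{|x|^2}\Big)\le\Big(1+\frac{9\vartheta}{100}\Big)\Big(1-\frac\vartheta9\Big)<1 .
$$

So the cluster lies inside the extremal radius.

For small $d$, Lemma 4.1 on $2\le|x|\le\frac52$ makes the data equal to $\mathrm{RN}(\tilde m)$ near the outer boundary, with $\tilde m<1$. Lemma 3.1 on $\frac52\le|x|\le3$ raises the mass to exactly $1$.

We have reached a slice $t=\mathrm{const}$ of the region $R<1$ of extremal Reissner–Nordström. Continue it by Lemma 2.3 with $j=0$, taking $a_-=\sqrt{N_0}$ near the starting sphere.

Let $S$ be the orbit $A=A_H=1$ of the continued slice. Its ingoing expansion is $-a_-<0$. It bounds a connected sum of $|\Lambda|$ copies of $\mathbb{CP}^2$ with a ball removed. Together with Lemma 2.3, this proves the one-ended statement.

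*Step 5: the initial black hole.* Fix $d$ and a point $x_0$ with $|x_0|=\frac32$. Add $\epsilon|x-x_0|^{-2}$ to both $\psi_+$ and $\psi_-$.

Steps 2–4 used only strict inequalities and closeness on finitely many compact annuli, none of which contains $x_0$. They therefore remain valid for small $\epsilon>0$, once each annulus is rescaled by its new charge.

Near $x_0$ we have $g\sim\epsilon^2|x-x_0|^{-4}\delta$, which is a second asymptotically flat end. Consider the sphere $|x-x_0|=\varrho$ with the normal pointing away from $x_0$. Its mean curvature is a positive multiple of

$$
\frac3\varrho+\frac32\,\partial_\varrho\log(\psi_+\psi_-)=-\frac3\varrho+O(\varrho).
$$

Since $K=0$ there, this sphere is outer trapped for small $\varrho$. Take it as $T$, and let $\Sigma'$ be the region between $T$ and $S$. ∎

## 5. Collapse to a rapidly rotating BMPV black hole

In this section we prove Theorem B. Put $\varepsilon=\sqrt{1-j^2}=A_H$ and $A=\varepsilon x$, where $x$ is now a real variable. The horizon is at $x=1$, and

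$$
R^6=1+\varepsilon^2(x^2-1).
$$

### 5.1. Joining the bolt to the BMPV interior

Fix $w\in C_c^\infty((\frac14,\frac12))$. Fix a cutoff $\zeta(x)$ that passes from $0$ to $1$ inside an open interval on which $w=1$. In §2.2 take

$$
\log r=\zeta\log R,\quad c=1+\zeta\Big(\frac j{R^2}-1\Big),\quad J=1+\zeta\,(j-1),\quad b=\sqrt\varepsilon\,w,\quad k=\frac{\lambda w}\varepsilon .
$$

Let $a_-=(1+A^2-\frac12A^4)^{1/2}$ for $x\le4$, and extend $a_-$ as in Lemma 2.3. The pulse $b$ removes the excess angular momentum. The pulse $k$ focuses the outgoing light rays.

**Proposition 5.1.** *For small $\varepsilon>0$, the parameter $\lambda$ and the function $a_+$ can be chosen so that these are smooth initial data on $\Sigma_1\cong\mathbb{CP}^2\setminus\{\mathrm{pt}\}$, equal to a BMPV$_j$ slice for $x\ge\frac12$.*

*Proof.* For $x\le\frac14$ we have $r=c=J=1$, $h=A$ and $V=1-A^2$. So $a_+=a_-$ solves (2.4). The equation $h'=(1+h^2-\frac12h^4)^{1/2}$ has a smooth odd solution with $h'(0)=1$. Hence Lemma 2.2 applies.

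On $[\frac14,\frac12]$, multiply (2.3) by $\varepsilon$:

$$
(a_+a_-)_x=4(\log r)_x\,a_+a_-+2x\,\varepsilon^2V-\frac xa\big(a_-\,\varepsilon^2U_++a_+\,\varepsilon^2U_-\big). \tag{5.1}
$$

The functions $\log r$, $c-1$, $J-1$ and $\Theta$ are $O(\varepsilon^2)$, and $h\asymp\varepsilon$. Therefore

$$
\varepsilon^2V=O(\varepsilon),\qquad \varepsilon y=O(\sqrt\varepsilon),\qquad \varepsilon^2U_\pm=3\lambda^2w^2+O(\varepsilon).
$$

As long as $a>0$, all these expressions are smooth functions of $(\sqrt\varepsilon,\lambda,x,a_+)$, up to and including $\varepsilon=0$.

At $\varepsilon=0$ we have $a_-=1$, and (5.1) reads

$$
(a_+)_x=-6\lambda^2x\,w^2 .
$$

Thus $a_+(\frac12)=1-\lambda^2/\lambda_0^2$, where $\lambda_0^{-2}=6\int xw^2\,dx$ and $\lambda_0>0$. This has a simple zero at $\lambda=\lambda_0$, and along that solution $a\ge\frac12$.

The value of $N_j$ at $x=\frac12$ is smooth in $\varepsilon$ and is $O(\varepsilon^2)$. By the implicit function theorem there is $\lambda(\varepsilon)\to\lambda_0$ such that $a_+a_-=N_j$ at $x=\frac12$.

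For $x\ge\frac12$ the prescribed functions are those of (2.5), and $N_j$ solves (2.4). So we continue with $a_+=N_j/a_-$, which is the slice of Lemma 2.3. ∎

The development of $\Sigma_1$ becomes BMPV$_j$ in finite time. It remains to find an earlier Cauchy hypersurface that avoids the black hole.

### 5.2. The limiting spacetime

Rescale the solution to $(\varepsilon^{-2}\mathbf g,\varepsilon^{-1}F)$, and let $\xi=s/\varepsilon$. The base of the Hopf fibration now has radius of order $\varepsilon^{-1}$. The orthonormal components of $E$ and $B$, and the components $K_{\nu3}$ and $K_{12}$, tend to zero. So does $b$.

Trivialise the Hopf bundle over a base ball of any fixed rescaled radius. There, for $x\le4$, the data converge smoothly to vacuum data with

$$
g=d\xi^2+x^2d\theta^2+dy_1^2+dy_2^2,\qquad \frac{dx}{d\xi}=\frac{1+a_+}2,\qquad a_-=1,\qquad K_{11}=K_{22}=\lambda_0w .
$$

Here $\theta\in\mathbb R/2\pi\mathbb Z$, and $a_+$ is the limiting solution from Proposition 5.1. It equals $1$ for $x\le\frac14$ and $0$ for $x\ge\frac12$. These formulas extend the limiting data to all $\xi\ge0$. By (2.2), $\kappa=-2\lambda_0w-3\lambda_0^2xw^2$.

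**Lemma 5.2.** *The limiting data have a smooth past development on the whole region $\{t\le0,\ \xi\ge0\}$, of the form*

$$
\mathbf g_0=e^{-4\phi}\big(e^{2\gamma}(-dt^2+d\xi^2)+x^2d\theta^2\big)+e^{2\phi}(dy_1^2+dy_2^2),
$$

*where $x$, $\phi$ and $\gamma$ are functions of $(t,\xi)$.*

*Proof.* In this proof put $u=t-\xi$ and $v=t+\xi$. The vacuum equations for this ansatz are the Einstein–Rosen equations

$$
\begin{gathered}
x_{uv}=0,\qquad 2x\phi_{uv}+x_u\phi_v+x_v\phi_u=0,\qquad \gamma_{uv}=-3\phi_u\phi_v,\\
x_{uu}-2\gamma_ux_u=-6x\phi_u^2,\qquad x_{vv}-2\gamma_vx_v=-6x\phi_v^2.
\end{gathered}
$$

Let $\Psi(\xi)=\int_0^\xi a_+$ for $\xi\ge0$, and $\Psi(\xi)=\xi$ for $\xi\le0$. Take $x=\frac12(\Psi(v)-u)$.

Solve the linear equation for $\phi$, with $\phi=0$ and $\phi_t=\lambda_0w$ at $t=0$. For $v\ge\frac18$ we have $x\ge\frac1{16}$, so it is a regular linear wave equation in $1+1$ dimensions. For $v\le\frac14$ we have $x=\xi$, so it is the radial wave equation on $\mathbb R^{2+1}$. Solving first in the former region and then in the latter gives a smooth solution everywhere.

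The $uu$ equation is $\gamma_u=-6x\phi_u^2$. For $v\ge0$, integrate it from $\gamma=0$ at $t=0$. Together with the equation for $\phi$, it implies the equation for $\gamma_{uv}$. It follows that the $u$-derivative of $x_{vv}-2\gamma_vx_v+6x\phi_v^2$ vanishes. At $t=0$ this quantity is zero, by the limiting form of (5.1). So the $vv$ equation holds.

For $v\le\frac14$ the last two equations say

$$
\gamma_\xi=3\xi(\phi_t^2+\phi_\xi^2),\qquad \gamma_t=6\xi\phi_t\phi_\xi.
$$

These are compatible by the wave equation. Their solution with $\gamma=0$ on the axis is a smooth radial function, and it agrees with the previous one on the overlap. Hence $\mathbf g_0$ is smooth at the axis.

At $t=0$ we have $2x_v=a_+$, $-2x_u=1$ and $\gamma_t-2\phi_t=-3\lambda_0^2xw^2-2\lambda_0w=\kappa$. So $\mathbf g_0$ induces the given data. ∎

### 5.3. Proof of Theorem B

Let $\xi_1<\xi_2<\xi_3$ be the values of $\xi$ at which $x=1,2,3$ in the limiting data.

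*Step 1: a slice in the limit.* Choose a smooth function $f\ge0$ that is constant near $0$ and satisfies

$$
|f'|<1,\qquad f(0)>\xi_1,\qquad f=0\ \text{ for }\xi\ge\xi_2.
$$

The graph $t=-f(\xi)$ is spacelike for $\mathbf g_0$. On it $\xi-t\ge f(0)>\xi_1$.

Hence, for some fixed $\delta>0$, the timelike curves $d\xi/dt=1-\delta$ starting on the graph reach $t=0$ at values of $\xi$ exceeding $\xi_1+\delta$. The part of the graph with $\xi\le\xi_2$, and these curves, lie in the triangle

$$
\mathcal T=\{t\le0,\ \xi\ge0,\ \xi-t\le\xi_3\}.
$$

*Step 2: Cauchy stability.* In $\mathbf g_0$ replace $d\theta$ by $\sigma_3/2$, and $dy_1^2+dy_2^2$ by $(\sigma_1^2+\sigma_2^2)/(4\varepsilon^2)$. This gives a smooth invariant metric $\hat{\mathbf g}_\varepsilon$ on $(-\infty,0]\times\Sigma_1$. In the trivialisations above it converges smoothly to $\mathbf g_0$.

Evolve the rescaled data to the past in the wave map gauge with target $\hat{\mathbf g}_\varepsilon$, using the initial lapse and shift of $\hat{\mathbf g}_\varepsilon$. The reduced equations form a quasilinear symmetric hyperbolic system. For $\varepsilon=0$ their solution is $(\mathbf g_0,F=0)$.

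We use Cauchy stability [Ka] in the following form. If such a system has a smooth solution on a compact lens-shaped domain, then nearby systems with nearby data also have solutions there, and these solutions converge smoothly.

Apply this to a lens-shaped domain containing the points of $\mathcal T$ with $|(y_1,y_2)|\le1$, for all $\theta$. By uniqueness and $SU(2)$ invariance, the local solutions fit together. So for small $\varepsilon$ the development of $\Sigma_1$ contains the whole region over $\mathcal T$, and its metric there is uniformly close to $\hat{\mathbf g}_\varepsilon$.

*Step 3: the initial hypersurface.* Let $\Sigma_0$ be the graph $t=-f(\xi)$, continued by $\Sigma_1$. For small $\varepsilon$ it is spacelike. It is a compactly supported spacelike deformation of $\Sigma_1$, and hence a Cauchy hypersurface of the same maximal development. Its data are smooth, complete and asymptotically flat. Statement 1 follows from Lemma 2.3.

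The curves of Step 1 remain timelike and end at points of $\Sigma_1$ with $x>1$. Those points lie in the exact BMPV exterior. Thus $\Sigma_0\subset J^-(\mathcal I^+)$.

*Step 4: absence of trapped surfaces.* Take a three-dimensional orbit in $\Sigma_0$. Its outgoing null normal geodesics project to the outermost causal curve in the space of orbits. By Step 3 they meet $\Sigma_1$ where $x>1$, and there their expansion is positive.

The equations (1.1) imply the null energy condition. By Raychaudhuri's equation, the expansion is therefore positive on the original orbit as well.

The boundary of any compact domain in $\Sigma_0$ touches some such orbit from the inside. At the point of contact, its outgoing expansion is at least that of the orbit. So it is not weakly outer trapped. ∎
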